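\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
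\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hamb}{h_{\mathrm{amb}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sC}{\mathsf C}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Equidistribution of class numbers]{Equidistribution of class numbers of\\ definite quadratic forms of even rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution in residue classes of the class numbers of positive definite integral quadratic forms in an even number $n\geq4$ of variables. Let $m$ be prime to $n!$ and to the numerators of the Bernoulli numbers $B_2,\dots,B_{n-2}$. For almost all squarefree determinants $D$, the class numbers of the genera of determinant $D$ are equidistributed modulo $m$. In particular, a prime $\ell\geq5$ divides the class number of a quaternary form with probability $1/\ell$. The classes are counted without weights. The result is unconditional, although the class number formula involves class numbers and $L$-values of quadratic fields whose distribution modulo $m$ is unknown.
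\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Main results}\

Fix an even integer $n\geq4$. We consider positive definite quadratic forms $\sum_{i\leq j}f_{ij}x_ix_j$ in $n$ variables with $f_{ij}\in\Z$, or equivalently positive definite even lattices of rank $n$. The determinant of a form is that of its Hessian matrix. The squarefree determinants $D>1$ that occur make up the set
\[\cD=\{D>1\text{ squarefree}:\ (-1)^{n/2}D\equiv1 \pmod 4\},\]
so that $(-1)^{n/2}D$ is an odd fundamental discriminant. For $D\in\cD$, the set $\Gen(D)$ of genera of determinant $D$ has $2^{\omega(D)-1}$ elements, all of the same mass. The \emph{class number} $h(G)$ of a genus $G$ is the number of $\GL_n(\Z)$-classes in it.

Gamburd, Ghosh, Sarnak and Whang \cite{GGSW2} proposed to look for analogues, in more variables, of the arithmetic statistics of binary class numbers, beginning with the Cohen--Lenstra heuristics. They determined the $\ell$-adic distribution of the \emph{orbifold} class number of a ternary genus. That number is twice the mass, and it is usually divisible by a high power of $\ell$. We treat the class number itself, which has no product formula.

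Write $\E$ for the uniform average over a finite set. Our first theorem has the following special cases. Let $n=4$ and let $\ell\geq5$ be prime. As $X\to\infty$, with $D$ running over $\cD$,
\begin{enumerate}[label=\upshape\roman*.\ ,itemsep=6pt]
\item $\displaystyle \E_{D\leq X}\ \E_{G\in\Gen(D)}\ \mathbf 1_{\ell\mid h(G)}\longrightarrow\frac1\ell$,
\item $\displaystyle \E_{D\leq X}\ \E_{G\in\Gen(D)}\ |h(G)|_\ell^\beta\longrightarrow\frac{1-\ell^{-1}}{1-\ell^{-1-\beta}}\qquad(\beta>0)$.
\end{enumerate}
In fact the limiting distribution is already visible among the genera of one typical determinant.

\begin{maintheorem}\label{thmA}
Let $n\geq4$ be even. Let $m$ be a positive integer prime to $n!$ and to the numerators of $B_2,B_4,\dots,B_{n-2}$. There is a subset $\cD'\subseteq\cD$ of relative density one such that, for every $a\in\Z$,
\[\#\{G\in\Gen(D):h(G)\equiv a \pmod m\}\sim\frac1m\,\#\Gen(D)\]
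as $D\to\infty$ in $\cD'$.
\end{maintheorem}

Thus in each even rank $n\geq4$ the class numbers are equidistributed in $\Z_\ell$ for all but an explicit finite set of primes $\ell$. For $n\leq12$ this holds for every prime $\ell>n$.

Let $h^+(G)$ be the number of $\SL_n(\Z)$-classes in $G$. Let $\hamb(G)$ be the number of \emph{ambiguous} classes, namely those with an automorphism of determinant $-1$. Then
\begin{equation}\label{hsplit}
2h(G)=h^+(G)+\hamb(G).
\end{equation}
We deduce Theorem \ref{thmA} from the following independence statement.

\begin{maintheorem}\label{thmB}
Let $n$ and $m$ be as in Theorem \ref{thmA}. There is a subset $\cD'\subseteq\cD$ of relative density one such that, for all $a,a'\in\Z$,
\[\E_{G\in\Gen(D)}\Bigl(\mathbf 1_{\hamb(G)\equiv a\ (m)}-\frac1m\Bigr)\mathbf 1_{h^+(G)\equiv a'\ (m)}\longrightarrow0\]
as $D\to\infty$ in $\cD'$. That is, $\hamb(G)$ is asymptotically uniform modulo $m$ and independent of $h^+(G)$ modulo $m$.
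\end{maintheorem}

\begin{remark}\
\begin{enumerate}[label=\upshape\arabic*.\ ]
\item We prove nothing about the distribution of $h^+(G)$.
\item In odd rank every class is ambiguous, and the method does not apply. In particular the ternary case remains open.
\item In (i) and (ii) all determinants have the same weight, as in the Cohen--Lenstra heuristics. In \cite{GGSW2} all genera have the same weight, which favors determinants with about $2\log\log D$ prime factors. Our proof needs $2^{\omega(D)}$ to be smaller than $\log D$, so it does not reach these.
\end{enumerate}
\end{remark}

\subsection{Outline of the proofs}\

In Section \ref{sec:forms} we write both terms of \eqref{hsplit} as sums over automorphisms. An automorphism divides the large primes of $D$ between its eigenlattices for $+1$ and $-1$, and it contributes the product of their masses.

For $h^+$ the two eigenlattices have even rank. Their masses involve values of quadratic $L$-functions at nonpositive integers. When $n=4$, for example, one meets the product of the class numbers of $\Q(\sqrt{-d})$ and $\Q(\sqrt{-D/d})$. We treat these masses as arbitrary functions. For $\hamb$ the eigenlattices have odd rank and their masses are elementary. So $\hamb$ modulo $m$ is determined by the local signs of the genus, the residues of the primes $p_i\mid D$ to a fixed modulus, and the Legendre symbols $(p_j/p_i)$. In Section \ref{sec:legendre} we compare these residues and symbols with independent random variables. Two difficulties remain.

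\begin{itemize}
\item Even for random symbols, $\hamb$ is a sum of exponentially many strongly dependent terms. In Section \ref{sec:random} we prove that such sums are equidistributed modulo $m$. The main step bounds the bias for a random matrix of symbols by a quantity attached to one matrix of our choice. We choose the adjacency matrix of a path, and the problem becomes one about a random walk on a finite group.
\item The unknown term $h^+$ might cancel the fluctuations of $\hamb$. We exclude this in Section \ref{sec:proofs}. Suppose two genera differ only at two large primes $p_i$ and $p_j$. Modulo $m$, the difference of their values of $h^+$ is determined by $O(2^{\omega(D)})$ bits of information about $p_i$ and as many about $p_j$. Typically $2^{\omega(D)}=(\log D)^{\log2+o(1)}$. Since $\log2<1$, this is too little information to predict $(p_j/p_i)$.
\end{itemize}

\subsubsection{A toy model for the last step}
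The second observation supplies only one random bit for each pair of genera. The following computation shows why this can be enough. Let $v_1,\dots,v_K$ be random complex numbers of modulus one with common mean $\beta$. Suppose $\theta$ is a random Hermitian matrix with $\E\,v_i\bar v_j=\E\,v_i\bar v_j\theta_{ij}$ for all $i,j$. Bounding the operator norm of $\theta$ by $(\tr\theta^4)^{1/4}$ gives
\begin{equation}\label{toy}
\Bigl|K^{-2}\sum_{i,j}v_i\bar v_j\theta_{ij}\Bigr|\leq(K^{-4}\tr\theta^4)^{1/4}.
\end{equation}
Hence
\[|\beta|^2\leq\E\Bigl|K^{-1}\sum_iv_i\Bigr|^2\leq\E\,(K^{-4}\tr\theta^4)^{1/4},\]
and the $v_i$ have disappeared. For us $v_i$ is an additive character of the class numbers of a genus, and $\theta_{ij}$ records the effect on $\hamb$ of reversing $(p_j/p_i)$.

\subsection{Motivation and history}

\subsubsection{Binary quadratic forms}
For an odd prime $\ell$, Cohen and Lenstra \cite{CL} predict that $\ell$ divides the class number of an imaginary quadratic field with probability $1-\prod_{k\geq1}(1-\ell^{-k})$. Davenport and Heilbronn \cite{DH} showed that a positive proportion of these class numbers are prime to $3$. For a general $\ell$ no positive proportion is known in either direction. Kohnen and Ono \cite{KO} found $\gg\sqrt X/\log X$ fields with discriminant down to $-X$ and class number prime to $\ell$. We refer to \cite{Ell} for a survey.

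\subsubsection{Forms in more variables}
Class number formulas for quaternary forms of nonsquare discriminant go back to Kitaoka \cite{Kit} and Ponomarev \cite{Pon}. For the computation of class numbers from automorphisms in general rank, see \cite{Asa,Tai,Che}. Section \ref{sec:forms} is a version of this classical method. The closest statistical results known to us are those of \cite{GGSW2}, which concern masses. We borrow from \cite{GGSW1,GGSW2} the word \emph{packet} for the data at the bad primes.

\subsubsection{Sources of the method}
Sums of products of Jacobi symbols over factorizations of $D$ were studied by Heath-Brown \cite{HB} and by Fouvry and Kl\"uners \cite{FK}, who computed their moments. Our comparison of Legendre symbols with random bits follows ideas of Kane \cite{Kan} and Smith \cite{Smi}. The principle that a Legendre symbol cannot be predicted from short messages about its two arguments goes back to Chor and Goldreich \cite{CG}. Lemma \ref{compare} is modeled on the Cauchy--Schwarz inequalities for Gowers norms \cite{Gow}. The use of a path to produce a product of matrices comes from measurement-based quantum computation \cite{RB}, and Lemma \ref{commutator} uses commutators as Barrington does \cite{Bar}. A problem similar in kind to Theorem \ref{random}, the equidistribution of the permanent over a finite field, is treated in \cite{HKS,SYZ}.

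\section{Quadratic forms and their automorphisms}\label{sec:forms}

Throughout Sections \ref{sec:forms}, \ref{sec:legendre} and \ref{sec:proofs} we fix:
\begin{enumerate}[label=\upshape\arabic*.\ ]
\item an even $n\geq4$, and $b=n/2-1$;
\item an integer $m>1$ as in Theorem \ref{thmA};
\item $N=m\cdot(n+1)!$ and $A=(\Z/N\Z)^*$.
\end{enumerate}
Implied constants may depend on $n$ and $m$. All $\Z$-lattices are even and positive definite, and we write $K_p=K\otimes\Z_p$.

\subsection{Genera and the mass formula}\

Let $K$ be a lattice and let $p$ be an odd prime exactly dividing $\det K$. Then $K_p\simeq U\perp\langle p\theta\rangle$ with $U$ unimodular and $\theta\in\Z_p^*$. The class of $K_p$ is determined by the rank, the determinant and the \emph{sign} $\epsilon_p=(\theta/p)$. Its Hasse invariant, normalized as in \cite{Cas}, is
\begin{equation}\label{hasse}
c_p(K)=\leg{\det U}p=\epsilon_p\leg{p^{-1}\det K}p .
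\end{equation}
In rank at least two, both signs occur locally for a given determinant. In rank one, only the sign for which \eqref{hasse} equals $1$ occurs.

Suppose we are given, for every $p$, an even $\Z_p$-lattice of a fixed rank whose determinant is a fixed positive integer up to squares of units. These are the completions of a positive definite lattice if and only if the product of their Hasse invariants is $1$; see \cite[Chapters 6 and 9]{Cas}.

For $D\in\cD$ and rank $n$, the completions at primes $p\nmid D$ are determined by $D$. The product formula, in the form of the oddity formula \cite[Chapter 15, \S7.7]{CS99}, identifies $\Gen(D)$ with the set of vectors $(\epsilon_p)_{p\mid D}$ such that
\begin{equation}\label{oddity}
\prod_{p\mid D}\epsilon_p=(-1)^{(n+\sum_{p\mid D}(p-1))/4}.
\end{equation}

The mass of a genus is the sum of $1/|\Ort(K)|$ over its classes. It equals $1$ in rank zero and $1/2$ in rank one. By Minkowski's bound for finite subgroups of $\GL_n(\Z)$, all masses in rank at most $n$ have a common denominator.

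\begin{proposition}[Siegel mass formula]\label{mass}\
\begin{enumerate}[label=\upshape\arabic*.\ ]
\item If $K$ has rank $2b'+1\geq3$, the mass of its genus is
\[\mathsf m_{b'}\prod_p\mu_p(K),\qquad\text{where}\quad\mathsf m_{b'}=\prod_{k=1}^{b'}\frac{|B_{2k}|}{4k}.\]
Here $\mu_p(K)\in\Z[1/2p]$ depends only on $K_p$, and it equals $1$ if $p\nmid\frac12\det K$. If $p$ is odd and exactly divides $\det K$, then
\[\mu_p(K)=\frac12\Bigl(p^{b'}+\leg{-1}p^{b'}c_p(K)\Bigr).\]
\item Two genera of the same even rank and determinant have the same mass if they differ only at odd primes exactly dividing the determinant.
\end{enumerate}
\end{proposition}

\begin{proof}
This is the formula of \cite{CS88}, with a factor $2^{-b'-1}$ moved from the prime $2$ into the constant. We check the integrality in (1). Let $n_q$ be the ranks of the Jordan components of $K_p$. Up to integral powers of $2$ and $p$, the number $\mu_p(K)$ is $\prod_{k\leq b'}(p^{2k}-1)$ divided by a divisor of $\prod_q\prod_{k\leq n_q/2}(p^{2k}-1)$. This is an integer, because $\sum_q\lfloor n_q/2\rfloor\leq b'$ and Gaussian multinomial coefficients are integers. In (2), both Jordan components at the primes in question have odd rank, so their local factors do not depend on the sign.
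\end{proof}

\subsection{Decomposition of the class number}\

For $D\in\cD$ we write
\[D=rs,\qquad r=(D,N),\qquad s=p_1\cdots p_w,\quad p_1<\dots<p_w.\]

\begin{definition}
The \emph{packet} of $G\in\Gen(D)$ is $H=(r,\ (\epsilon_p)_{p\mid r},\ s\bmod N)$.
\end{definition}

There are finitely many packets, and $H$ determines $G_p$ for all $p\mid N$.

If $L$ is ambiguous, exactly half of the elements of $\Ort(L)$ have determinant $-1$. Therefore
\begin{equation}\label{burnside}
\frac{h^+(G)}2=\sum_{\det g=1}\frac1{|\Aut(L,g)|},\qquad\frac{\hamb(G)}2=\sum_{\det g=-1}\frac1{|\Aut(L,g)|},
\end{equation}
where the sums run over isomorphism classes of pairs with $L\in G$ and $g\in\Ort(L)$.

For such a pair put $L_\pm=\ker(g\mp1)$ and $L_0=(L_+\perp L_-)^\perp$, and let $g_0=g|_{L_0}$. Let $n_\pm$ be the rank of $L_\pm$. The rank of $L_0$ is even, so $n_+$ and $n_-$ are both even if $\det g=1$ and both odd if $\det g=-1$.

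The order of $g$ is bounded, and its prime factors are at most $n+1$. The three orthogonal projections lie in $(2\operatorname{ord}g)^{-1}\Z[g]$. So the index of $L_+\perp L_-\perp L_0$ in $L$ is bounded and divides a power of $2\operatorname{ord}g$.

Let $p\nmid N$. Then $g^2-1$ is invertible on $L_{0,p}$, while $g$ acts by $\pm1$ on the discriminant group of $L_p$, which has order $1$ or $p$. Hence $p\nmid\det L_0$. It follows that $\det L_0$ is bounded and that
\[\det L_\pm=r_\pm s_\pm,\qquad s_+s_-=s,\]
where $r_\pm$ are bounded and divide a power of $N$. At $p\mid s_\pm$, the lattice $L_\pm$ has the same sign $\epsilon_p$ as $G$.

\begin{definition}
The \emph{type} $T$ of $(L,g)$ consists of the isomorphism class of $(L_0,g_0)$ and the classes of $L_{+,p}$ and $L_{-,p}$ for $p\mid N$. It determines $n_\pm$ and $r_\pm$, and there are finitely many types. For $d\mid s$, let $M_T^\pm(d;\epsilon)$ be the mass of the genus of rank $n_\pm$ and determinant $r_\pm d$ which has the completions prescribed by $T$ at $p\mid N$ and the signs $\epsilon_p$ at $p\mid d$. If there is no such genus, put $M_T^\pm(d;\epsilon)=0$.
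\end{definition}

\begin{proposition}\label{glue}
The pairs of type $T$ contribute
\[\frac{\nu(T,H)}{|\Aut(L_0,g_0)|}\sum_{s_+s_-=s}M_T^+(s_+;\epsilon)\,M_T^-(s_-;\epsilon)\]
to \eqref{burnside}, where $\nu(T,H)$ is an integer depending only on $T$ and the packet of $G$.
\end{proposition}

\begin{proof}
Fix $s_\pm$, and fix lattices $L_\pm$ in the two genera. Consider the overlattices $L\in G$ of $L_+\perp L_-\perp L_0$ which are stable under $(1,-1,g_0)$ and in which the three summands are primitive. Their index divides a power of $N$. At $p\nmid N$ they agree with $G$ automatically, since the determinants and signs match. So their number is a product of local numbers at the primes $p\mid N$, and it depends only on $T$ and $H$. Call it $\nu(T,H)$.

The group $\Ort(L_+)\times\Ort(L_-)\times\Aut(L_0,g_0)$ acts on these overlattices. The orbits are the isomorphism classes of pairs $(L,g)$ with the given summands, and the stabilizers are the groups $\Aut(L,g)$. Now apply the orbit-stabilizer formula and sum over $L_\pm$.
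\end{proof}

\begin{corollary}\label{proper}
Write $\epsilon(d)=\prod_{p\mid d}\epsilon_p$. Then
\[h^+(G)=\sum_T\kappa_{T,H}\sum_{s_+s_-=s}M_T^+\bigl(s_+,\epsilon(s_+)\bigr)\,M_T^-\bigl(s_-,\epsilon(s_-)\bigr).\]
Here $T$ runs over a fixed finite set, $\kappa_{T,H}\in\Q$, and the $M_T^\pm$ are fixed functions of a positive integer and a sign, whose values are rational with a common denominator.
\end{corollary}

\begin{proof}
Let $n_\pm$ be even. By \eqref{hasse} and the product formula, the existence of the genus defining $M_T^\pm(d;\epsilon)$ depends on the signs only through $\epsilon(d)$. By Proposition \ref{mass}(2), its mass does not depend on them.
\end{proof}

\subsection{Ambiguous classes}\

Let $\W=\F_2^2$. For $u=(I,J)$ and $u'=(I',J')$ in $\W$ put
\[q(u)=(1+I)J,\qquad[u,u']=IJ'+I'J,\]
so that $q(u+u')=q(u)+q(u')+[u,u']$. We write $u\in\W^w$ as $(u_1,\dots,u_w)$ with $u_i=(I_i,J_i)$, and also as $(I,J)$ with $I,J\in\F_2^w$.

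\begin{definition}\
\begin{enumerate}[label=\upshape\arabic*.\ ]
\item The \emph{datum} of $D$ is the pair $(\mathbf a,x)$. Here $\mathbf a=(p_i\bmod N)_i\in A^w$, and $x$ is the symmetric matrix over $\F_2$ with zero diagonal such that $(-1)^{x_{ij}}=(p_j/p_i)$ for $i<j$. We write $\mathcal X_w$ for the set of all pairs of a vector in $A^w$ and a symmetric $w\times w$ matrix over $\F_2$ with zero diagonal.
\item For $G\in\Gen(D)$, define $\varepsilon\in\F_2^w$ by $\epsilon_{p_i}=(-1)^{\varepsilon_i}$.
\item A \emph{monomial} is a function $f:A\times\W\to(\Z/m\Z)^*$ of the form $f(a,u)=\chi_u(a)a^{e_u}$, where the $\chi_u$ are real characters of $A$. We require one of two conditions. Either $e_0=b$ and the other exponents are $0$, in which case $f$ is \emph{leading}; or $0\leq e_u<b$ for all $u$ and at most two exponents are nonzero.
\end{enumerate}
\end{definition}

\begin{proposition}\label{amb}
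For every packet $H$ there are $\kappa_f\in\Z/m\Z$, indexed by the monomials, with the following properties. For $(\mathbf a,x)\in\mathcal X_w$ with $\prod_ia_i$ equal to the class of $s$ in $H$, and for $\varepsilon\in\F_2^w$, put
\begin{align}
\Psi(u)&=2^{-w}\rho(u)\sum_f\kappa_f\prod_{i=1}^wf(a_i,u_i),\label{Psi}\\
E(x,\varepsilon)&=\sum_{u\in\W^w}(-1)^{\varepsilon\cdot J+\sum_{i<j}x_{ij}q(u_i+u_j)}\Psi(u).\label{E}
\end{align}
Here $\rho(u)$ is the product of $(-1)^{(1+I_i+I_j)J_j}$ over the pairs $i<j$ with $a_i\equiv a_j\equiv3\pmod4$. Let $\Psi^*$ be the part of \eqref{Psi} with $f$ leading.
\begin{enumerate}[label=\upshape\arabic*.\ ]
\item If $G\in\Gen(D)$ has packet $H$ and signs $\varepsilon$, and $D$ has datum $(\mathbf a,x)$, then $\hamb(G)\equiv E(x,\varepsilon)\pmod m$.
\item Let $\ell\mid m$ be prime. Suppose that for each $p\mid r$ there is an index $i(p)$ such that $a_{i(p)}$ is $1$ modulo $8$, a nonresidue modulo $p$, and a residue modulo the other primes of $r$. Then, whatever the other coordinates of $u$ are, the $u_{i(p)}$ can be chosen so that $\Psi^*(u)\not\equiv0\pmod\ell$.
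\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a type with $n_\pm=2b_\pm+1$ and $\nu(T,H)\neq0$. For $p\mid s_\pm$ put $y_p=\epsilon_p\leg{s_\pm/p}p$. The genus defining $M_T^\pm(s_\pm;\epsilon)$ exists precisely when the following conditions hold.
\begin{itemize}
\item The determinant is correct at all $p\mid N$. This prescribes the class of $s_\pm$ in $A/A^2$.
\item The product formula holds. By \eqref{hasse}, this prescribes $\prod_{p\mid s_\pm}(r_\pm/p)y_p$.
\item If $n_\pm=1$, then $(r_\pm/p)y_p=1$ for all $p\mid s_\pm$.
\end{itemize}
By Proposition \ref{mass}, $M_T^\pm(s_\pm;\epsilon)$ is a constant depending on $T$, times the indicator functions of the first two conditions, times
\[\prod_{p\mid s_\pm}\frac12\Bigl(p^{b_\pm}+\leg{(-1)^{b_\pm}r_\pm}py_p\Bigr).\]
When $n_\pm=1$, this product is the indicator function of the third condition.

The constants have denominators prime to $m$. Indeed, a prime $\ell\mid m$ exceeds $n$, and $L_0$ has rank at most $n-2$. So $\ell$ divides neither $|\Ort(L_0)|$ nor the order of $g$. Hence $\ell^2\nmid\det L_\pm$, and $\mu_\ell(L_\pm)$ is an integer. The other factors $\mu_p$ are $\ell$-integral, and so is $\mathsf m_{b_\pm}$ by the theorem of von Staudt and Clausen.

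We expand the two indicator functions in characters. This writes $M_T^\pm(s_\pm;\epsilon)$ modulo $m$ as a fixed linear combination of products
\[\prod_{p\mid s_\pm}\tfrac12\bigl(\chi(p)p^{e}+\chi'(p)p^{e'}y_p\bigr),\qquad\{e,e'\}=\{b_\pm,0\},\]
with real characters $\chi,\chi'$ of $A$. Put $I_i=0$ if $p_i\mid s_+$ and $I_i=1$ if $p_i\mid s_-$. Multiply out, and put $J_i=1$ if the term containing $y_{p_i}$ is chosen, and $J_i=0$ otherwise. By quadratic reciprocity,
\[\prod_iy_{p_i}^{J_i}=(-1)^{\varepsilon\cdot J}\prod_{i\neq j}\leg{p_j}{p_i}^{(1+I_i+I_j)J_i}=\rho(u)(-1)^{\varepsilon\cdot J+\sum_{i<j}x_{ij}q(u_i+u_j)}.\]
Unless $\{n_+,n_-\}=\{n-1,1\}$ we have $b_\pm<b$. In that case the contribution of $T$ has the shape \eqref{E} and involves only nonleading monomials.

It remains to treat reflections and their negatives, which contribute equally. Let $L_-=\Z v$ with $(v,v)=2d$, and let $L_+=v^\perp$. The reflection in $v$ preserves $L$ exactly when $(v,L)\subseteq d\Z$. Then $v/d$ has order $d$ in the discriminant group, so $d\mid D$. Since $L_2$ is unimodular, $(v,L)=d\Z$. Thus $L_+\perp L_-$ has index $2$, and $\det L_+=2d'$ with $dd'=D$.

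The lattice $G_p$ contains such a vector for every $p\nmid d$. For $p\mid d$ it does so exactly when $\epsilon_p=\leg{2d/p}p$. The local complements are unique up to isometry; at $p=2$ the complement is a sum of $b$ hyperbolic planes and a lattice of rank one. If they all exist, they satisfy the product formula, because $L\otimes\Q$ then represents $2d$. So they define one genus of lattices $L_+$. The $2$-parts of the discriminant groups of $L_\pm$ have order $2$, so there is just one overlattice. Reflections and their negatives therefore contribute
\begin{equation}\label{refl}
2\mathsf m_b\sum_{dd'=D}\ \prod_{p\mid d'}\frac12\Bigl(p^b+\epsilon_p\leg{(-1)^b2d'/p}p\Bigr)\prod_{p\mid d}\frac12\Bigl(1+\epsilon_p\leg{2d/p}p\Bigr)
\end{equation}
to $\hamb(G)$. Expand this as before, with $I=0$ on the primes of $d'$. We now use a variable $u'_p\in\W$ for each $p\mid r$, as well as the $u_i$. Each of the $4^{\omega(r)}$ choices of $(u'_p)$ gives a multiple of one leading monomial. This proves (1).

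For (2), regard the term of $\Psi^*$ indexed by $(u'_p)$ as a function of the $u_{i(p)}$ alone. It is a constant times $\prod_{p\mid r}(-1)^{q(u_{i(p)}+u'_p)}$. Up to signs and a common nowhere vanishing factor, these products are the distinct characters of $\W^{\omega(r)}$. So they are linearly independent over $\F_\ell$. When all $u'_p=(1,0)$, the constant is $\pm\mathsf m_b$ times a power of $2$ times a product of powers of the $a_i$. This is a unit modulo $\ell$ by the hypothesis on $m$.
\end{proof}

\section{Random quadratic character sums}\label{sec:random}

Throughout this section we fix:
\begin{enumerate}[label=\upshape\arabic*.\ ]
\item an odd integer $m>1$ and a prime $\ell\mid m$;
\item an element $\tau\in\F_\ell^*$ with $\tau\neq1$.
\end{enumerate}
We write $e_m(y)=e^{2\pi iy/m}$ and $\cos_m(y)=\cos(2\pi y/m)$. The \emph{bias} of a function $F:\W^k\to\Z/m\Z$ is
\[\mathcal B(F)=\E_{x,\eta,\varepsilon}\cos_m\Bigl(\sum_{u\in\W^k}(-1)^{\eta\cdot I+\varepsilon\cdot J+\sum_{i<j}x_{ij}[u_i,u_j]}F(u)\Bigr),\]
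where all $x_{ij},\eta_i,\varepsilon_i$ run independently over $\F_2$.

Let $\mathcal C$ be the set of functions $c:\W\to(\Z/m\Z)^*$. We call $c$ \emph{special} if $c(0)^2\equiv\tau c(u)^2\pmod\ell$ for all $u\neq0$.

\begin{theorem}\label{random}
Fix $\delta>0$. Let $\{1,\dots,k\}=P\sqcup R$, and let
\[F(u)=\sum_{c\in\mathcal C}a_c(u_R)\prod_{i\in P}c(u_i)\]
with arbitrary functions $a_c:\W^R\to\Z/m\Z$. Let $F^*$ be the part of this sum with $c$ special. Suppose that $F^*\not\equiv0\pmod\ell$ on at least a proportion $\delta$ of $\W^k$. Then $\mathcal B(F)\to0$ as $|P|\to\infty$, uniformly in $R$ and in the $a_c$.
\end{theorem}

\subsection{A comparison inequality}\

Give $V=\F_2^k\times\F_2^k$ the quadratic form $(I,K)\mapsto I\cdot K$, with polar form $\langle\ ,\ \rangle$. By a \emph{Lagrangian} we mean a subspace of dimension $k$ on which the quadratic form vanishes. An example is $U=0\times\F_2^k$.

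There are $\prod_{i=0}^{k-1}(2^i+1)<5\cdot2^{k(k-1)/2}$ Lagrangians. There are $(2^k-1)(2^{k-1}+1)$ nonzero singular vectors, and the orthogonal group permutes them transitively. So each lies in a proportion $1/(2^{k-1}+1)$ of the Lagrangians $\Lambda$, and
\begin{equation}\label{meet}
\E_\Lambda|\Lambda\cap U|\leq3 .
\end{equation}

Put $\hat F(I,K)=\sum_J(-1)^{J\cdot K}F(I,J)$. For a subspace $\Pi\subseteq V$, a character $\chi$ of $V$, and $v\in V$, define
\[S_{\Pi,\chi}(v)=\sum_{\lambda\in\Pi}\chi(\lambda)\hat F(v+\lambda),\qquad\phi_{\Pi,\chi}(v)=\cos_mS_{\Pi,\chi}(v).\]
The function $\phi_{\Pi,\chi}$ is constant on cosets of $\Pi$. If $a\notin\Pi$, then
\[S_{\Pi+\langle a\rangle,\chi}(v)=S_{\Pi,\chi}(v)+\chi(a)S_{\Pi,\chi}(v+a),\]
and for random $\chi$ the sign $\chi(a)$ is independent of $\chi|_\Pi$. The addition formula for the cosine gives
\begin{equation}\label{add}
\E_{\chi,v}\,\phi_{\Pi,\chi}(v)\phi_{\Pi,\chi}(v+a)=\E_{\chi,v}\,\phi_{\Pi+\langle a\rangle,\chi}(v).
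\end{equation}

With $\Lambda$ running over all Lagrangians, define
\[\cN(F)=\E_{\Lambda,\chi}\bigl(\E_v\,\phi_{\Lambda,\chi}(v)\bigr)^2 .\]
If $x$ is symmetric with zero diagonal, then $\Lambda_x=\{(I,xI)\}$ is a Lagrangian, and $J\cdot xI=\sum_{i<j}x_{ij}[u_i,u_j]$. Hence $\mathcal B(F)=\E_{x,\chi,v}\,\phi_{\Lambda_x,\chi}(v)$. The $\Lambda_x$ make up more than a fifth of all Lagrangians, so
\begin{equation}\label{BN}
\mathcal B(F)^2\leq5\,\cN(F).
\end{equation}

Let $\sH$ be the $4\times4$ matrix over $\Z/m\Z$ with entries $\frac12(-1)^{[u,u']}$, for $u,u'\in\W$. It satisfies $\sH^2=1$.

\begin{lemma}\label{invariance}
The number $\cN(F)$ is unchanged by each of the following operations:
\begin{enumerate}[label=\upshape\arabic*.\ ]
\item replacing $F(I,J)$ by $F(YI+I_0,YJ+J_0)$, where $Y\in\GL_k(\F_2)$;
\item multiplying $F$ by $(-1)^{\sum_{i<j}x_{ij}[u_i,u_j]}$;
\item applying $\sH$ in one of the variables $u_i$.
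\end{enumerate}
\end{lemma}

\begin{proof}
By its definition, $\cN$ is unchanged if $\hat F$ is translated, multiplied by a character, or composed with an isometry of $V$. The first operation is a combination of these, with the isometry $(I,K)\mapsto(YI,{}^tY^{-1}K)$. The second composes $\hat F$ with $(I,K)\mapsto(I,K+xI)$. The third exchanges the variables $I_i$ and $K_i$ in $\hat F$.
\end{proof}

A $k\times k_0$ matrix $Y$ over $\F_2$ defines a map $\W^{k_0}\to\W^k$. For $z\in\W^k$ we define $F_{z,Y}$ on $\W^{k_0}$ by $F_{z,Y}(\xi)=2^{k-k_0}F(z+Y\xi)$.

\begin{lemma}\label{compare}
For $1\leq k_0\leq k$ we have
\[\cN(F)\leq4\,\E_{z,Y}\,\cN(F_{z,Y})+3\cdot2^{-k_0}.\]
\end{lemma}

\begin{proof}
We show that $\cN(F)\leq\E_{z,Y}\,\cN(F_{z,Y})+3\cdot2^{-k}$ when $Y$ runs over the injective $k\times(k-1)$ matrices. Iterating this gives the lemma with the average over injective $Y$ and without the factor $4$. That suffices, since $\cN\geq0$ and more than a quarter of all $k\times k_0$ matrices are injective.

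Average $\phi=\phi_{\Lambda,\chi}$ over cosets of $U$ and apply the Cauchy--Schwarz inequality. This gives
\[(\E_v\,\phi(v))^2\leq\E_{a\in U}\E_v\,\phi(v)\phi(v+a).\]
By \eqref{meet}, the pairs $(\Lambda,a)$ with $a\in\Lambda$ contribute at most $3\cdot2^{-k}$ to the average over $\Lambda$ and $\chi$. Among the other pairs, $a$ is uniform in $U\setminus0$. Fix such an $a=(0,y)$. By \eqref{add} we must bound
\begin{equation}\label{step}
\E_{\Lambda\not\ni a}\,\E_{\chi,v}\,\phi_{\Lambda+\langle a\rangle,\chi}(v).
\end{equation}

The space $\Lambda'=(\Lambda\cap a^\perp)+\langle a\rangle$ is a Lagrangian containing $a$. We have $\Lambda+\langle a\rangle=\Lambda'+\langle a'\rangle$ for some $a'$ with $\langle a,a'\rangle=1$. The map $\Lambda\mapsto(\Lambda',a'+\Lambda')$ is a bijection onto the pairs of a Lagrangian $\Lambda'\ni a$ and a coset of $\Lambda'$ outside $a^\perp$. Indeed, given such a pair, put $\Pi=\Lambda'+\langle a'\rangle$. Then $\Pi/\Pi^\perp$ is a hyperbolic plane, and its two singular lines correspond to $\Lambda'$ and $\Lambda$.

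Now apply \eqref{add} to $\Lambda'$ and $a'$. For $\alpha\in\F_2$, let $\beta_\alpha$ be the average of $\phi_{\Lambda',\chi}$ over the hyperplane $\langle v,a\rangle=\alpha$, which is the hyperplane $y\cdot I=\alpha$. Then \eqref{step} equals
\[\E_{\Lambda'\ni a,\ \chi}\,\beta_0\beta_1\ \leq\ \E_\alpha\,\E_{\Lambda'\ni a,\ \chi}\,\beta_\alpha^2 .\]
By Lemma \ref{invariance}(1) we may take $y$ to be the last basis vector. Then $\Lambda'$ is the sum of $\langle a\rangle$ and an arbitrary Lagrangian in the first $k-1$ pairs of coordinates. If $\chi(a)=(-1)^\gamma$ and $v=(I,K)$, then
\[\hat F(v)+\chi(a)\hat F(v+a)=2\sum_{J:\,J_k=\gamma}(-1)^{J\cdot K}F(I,J).\]
Hence $\E_{\Lambda',\chi}\,\beta_\alpha^2$ is the average over $\gamma$ of $\cN$ of the restriction of $2F$ to the set $\{y\cdot I=\alpha,\ y\cdot J=\gamma\}$. As $y,\alpha,\gamma$ vary, these sets run uniformly over the images of the maps $\xi\mapsto z+Y\xi$ with $Y$ injective. By Lemma \ref{invariance}(1), the choice of parametrization does not matter.
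\end{proof}

\subsection{Transfer matrices}\

Let $(\be_u)_{u\in\W}$ be the standard basis of $(\Z/m\Z)^4$. For $t\in\W$ let $\sT_t\be_u=\be_{u+t}$. We work in the finite group $\prod_{c\in\mathcal C}\GL_4(\Z/m\Z)$, and write $g_c$ for the components of an element $g$. The matrices $\sH$ and $\sT_t$ are embedded diagonally. Put
\[\sC=(\diag(c))_{c\in\mathcal C},\qquad\sM=\sH\sC.\]
Let $\Gamma$ be generated by $\sM$ and the $\sT_t$. Let $\Delta$ be the normal subgroup of $\Gamma$ generated by the elements $\sM^i\sT_t\sM^{-i}$. We note that
\begin{equation}\label{HTH}
\sH\sT_t\sH=\diag\bigl((-1)^{[t,u]}\bigr)_{u\in\W}.
\end{equation}

Fix $k_0$ and put $\Xi=\W^{k_0}$. Let $\Delta_\Xi\subseteq\Delta^\Xi$ be the group generated by the functions
\begin{equation}\label{gens}
\xi\longmapsto\sM^i\,\sT_{t+y_1\xi_1+\dots+y_{k_0}\xi_{k_0}}\,\sM^{-i}\qquad(i\in\Z,\ t\in\W,\ y\in\F_2^{k_0}).
\end{equation}
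It is normalized by the diagonal copy of $\Gamma$. For $\xi\in\Xi$, let $\Gamma_\xi$ be the set of values at $\xi$ of those elements of $\Delta_\Xi$ which are trivial at every other point. This is a normal subgroup of $\Gamma$.

\begin{lemma}\label{commutator}
If $c$ is special, then for every $\xi\in\Xi$ there are $\gamma\in\Gamma_\xi$ and $g\in\Delta$ such that
\[{}^t\be_0\,(\gamma_c-1)\,g_c\,\sH\be_0\not\equiv0\pmod\ell.\]
\end{lemma}

\begin{proof}
Call a normal subgroup of $\Gamma$ \emph{large} if its image under $g\mapsto g_c\bmod\ell$ contains a nonscalar matrix. We claim that if $\Gamma'$ is large, and $\Gamma''$ is a normal subgroup containing some $\sT_t$ with $t\neq0$, then $[\Gamma',\Gamma'']$ is large.

By \eqref{HTH}, $\Gamma''$ contains $\sM^{-2}\sT_t\sM^2\sT_t=\sC^{-1}\sT_t\sC\sT_t$. Its image is the matrix $\mathsf D=\diag(c(u+t)/c(u))_u$ modulo $\ell$. The entries of $\mathsf D$ at $0$ and $t$ are $\vartheta$ and $\vartheta^{-1}$, where $\vartheta^2=\tau^{-1}\neq1$. The other two entries are equal, and their value is $\pm1$.

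Suppose the claim fails. Then every element of the image of $\Gamma'$ conjugates $\mathsf D$ to a scalar multiple of itself. The scalar is $1$, because $\mathsf D$ has exactly one repeated eigenvalue. So the image of $\Gamma'$ preserves the $\vartheta$-eigenspace, which is the line through $\be_0$. Since $\Gamma'$ is normal, its image also preserves the lines through $\sT_u\be_0=\be_u$ and through $\sM_c\be_0$. The last vector is a multiple of $(1,1,1,1)$. Hence the image is scalar. This contradiction proves the claim.

For $Z\subseteq\Xi\setminus\{\xi\}$, let $\Gamma(Z)$ be the normal subgroup of values at $\xi$ of the elements of $\Delta_\Xi$ that are trivial on $Z$. The group $\Gamma(\emptyset)=\Delta$ is large. If $\xi'\neq\xi$, choose $j$ with $\xi_j\neq\xi_j'$. The generator $\zeta\mapsto\sT_{\zeta_j+\xi'_j}$ shows that $\Gamma(\{\xi'\})$ contains some $\sT_t$ with $t\neq0$. Moreover
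\[\Gamma(Z\cup\{\xi'\})\supseteq[\Gamma(Z),\Gamma(\{\xi'\})].\]
By induction, $\Gamma_\xi=\Gamma(\Xi\setminus\{\xi\})$ is large.

After conjugating by some $\sT_t$, we find $\gamma\in\Gamma_\xi$ with ${}^t\be_0(\gamma_c-1)\not\equiv0$. Finally, for $g=\sM\sT_t\sM^{-1}$ the vector $g_c\sH\be_0$ is a unit multiple of $\sH\be_t$, and these four vectors form a basis.
\end{proof}

\subsection{Proof of Theorem \ref{random}}\

\emph{The path.} Let $k_{\sM}$ be the order of $\sM$. Split $P=P_1\sqcup P_0$ so that $k_1=|P_1|$ is divisible by $k_{\sM}$ and $\ell^4\leq|P_0|<\ell^4+k_{\sM}$. Number the coordinates so that $P_1=\{1,\dots,k_1\}$. Multiply $F$ by $\prod_{i<k_1}(-1)^{[u_i,u_{i+1}]}$, and then apply $\sH$ in every variable of $P_1$. The resulting function $F'$ has $\cN(F')=\cN(F)$ by Lemma \ref{invariance}.

We have $2\sH\be_0={}^t(1,1,1,1)$. Matrix multiplication and \eqref{HTH} therefore give
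\[2^{-k_1}\sum_{u_1,\dots,u_{k_1}}\prod_{i\leq k_1}(-1)^{[z_i,u_i]}c(u_i)\prod_{i<k_1}(-1)^{[u_i,u_{i+1}]}=2\ {}^t\be_0\,g(z)_c\,\sH\be_0,\]
where
\[g(z)=\sT_{z_1}\sM\cdots\sT_{z_{k_1}}\sM=\prod_{i=1}^{k_1}\sM^{i-1}\sT_{z_i}\sM^{1-i}\in\Delta.\]
Thus $F'(z)=\Theta(g(z),z)$, where
\[\Theta(g,z)=2\sum_{c\in\mathcal C}a_c(z_R)\Bigl(\prod_{i\in P_0}c(z_i)\Bigr)\,{}^t\be_0\,g_c\,\sH\be_0\]
does not involve the coordinates $z_i$ with $i\in P_1$.

Let $z$ and $Y$ be uniformly random, and put $\mathbf g=(g(z+Y\xi))_{\xi\in\Xi}$. This is a product of $k_1/k_{\sM}$ independent, identically distributed elements of $\Delta_\Xi$. The support of their common law contains the identity and all the generators \eqref{gens}. So, for fixed $k_0$, the law of $\mathbf g$ tends to the uniform law on $\Delta_\Xi$ as $|P|\to\infty$. In particular $g(z)$ becomes uniform on $\Delta$.

\emph{Variation at one point.} We claim that there is $\delta'>0$, depending only on $m$ and $\delta$, such that
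\begin{equation}\label{onepoint}
\E_z\Bigl|\E_{\gamma\in\Gamma_\xi}\,e_m\bigl(\kappa\,\Theta(\gamma g(z),z)\bigr)\Bigr|\leq1-\delta'
\end{equation}
for all $\xi\in\Xi$ and $\kappa\in(\Z/m\Z)^*$, once $|P|$ is large. The inner average is over at most $|\Gamma|$ roots of unity of order dividing $m$. So it suffices to bound from below the probability that $\gamma\mapsto\Theta(\gamma g(z),z)$ is nonconstant.

Group the $c\in\mathcal C$ according to their images in $\mathbb P^3(\F_\ell)$, and choose a set $\mathcal C'$ of representatives. Whether $c$ is special depends only on its image. So does $g_c\bmod\ell$, for $g\in\Delta$. If $c\equiv\lambda c'$, then $\lambda^{k_1}\equiv1$, since $\sM^{k_1}=1$. Hence, modulo $\ell$, the sums defining $F$ and $\Theta$ can both be rewritten as sums over $\mathcal C'$, with the same new coefficients $a'_c(z_R)$.

By hypothesis, for at least a proportion $\delta$ of the $z_R$ there is a special $c\in\mathcal C'$ with $a'_c(z_R)\not\equiv0$. Take $\gamma$ and $g$ for this $c$ from Lemma \ref{commutator}. The functions $\prod_{i\in P_0}c'(z_i)$, for $c'\in\mathcal C'$, are linearly independent over $\F_\ell$. Indeed $|\mathcal C'|\leq|P_0|$, so a tensor product of $|P_0|$ linear forms can be chosen to kill all of them but a given one. Therefore $\Theta(\gamma g,z)\neq\Theta(g,z)$ for some value of $z_{P_0}$. The probability in question is thus at least $\delta\,4^{-|P_0|}/(2|\Delta|)$ for large $|P|$. This proves \eqref{onepoint}.

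\emph{Variation at many points.} We say that $\xi^1,\dots,\xi^L\in\Xi$ are \emph{in general position} if their $2L$ components in $\F_2^{k_0}$ are linearly independent. In that case the points $z^j=z+Y\xi^j$ are independent and uniform in $\W^k$. Let $\kappa:\Xi\to\Z/m\Z$ take unit values at $L$ points in general position. We claim that, as $|P|\to\infty$,
\begin{equation}\label{manypoints}
\Bigl|\E_{z,Y}\,e_m\Bigl(\sum_{\xi\in\Xi}\kappa(\xi)F'(z+Y\xi)\Bigr)\Bigr|\leq(1-\delta')^L+o(1).
\end{equation}
Indeed, $\mathbf g$ is nearly uniform on $\Delta_\Xi$, and it is independent of the rows of $(z,Y)$ outside $P_1$. So with an error $o(1)$ we may multiply its value at each $\xi^j$ on the left by an independent uniform element of $\Gamma_{\xi^j}$. Average over these elements first and take absolute values. We obtain a product of $L$ factors, of which the $j$th depends only on $z^j$. Now \eqref{onepoint} gives \eqref{manypoints}.

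\emph{Conclusion.} Fix $L$, and then take $k_0$ so large that $2^{2L-k_0}<(2L^2)^{-L}$. A random $L$-tuple in $\Xi$ fails to be in general position with probability at most $2^{2L-k_0}$. So every subset of $\Xi$ of density at least $1/(2L^2)$ contains $L$ points in general position.

We now use the notation $V,U,S_{\Pi,\chi}$ in dimension $k_0$, for the function $F'_{z,Y}$. Expanding the square in the definition of $\cN$ and using \eqref{add}, we get
\[\cN(F'_{z,Y})\leq2^{-k_0}+\E_{\Lambda,\chi}\,\E_{a,v\in V}\,\mathbf 1_{a\notin\Lambda}\cos_mS_{\Pi,\chi}(v),\qquad\Pi=\Lambda+\langle a\rangle.\]
Here $S_{\Pi,\chi}(v)=\sum_\xi\kappa(\xi)F'(z+Y\xi)$, with
\[\kappa(I,J)=2^{k-k_0}\sum_{K:\,(I,K)\in v+\Pi}\chi\bigl((I,K)+v\bigr)(-1)^{J\cdot K}.\]
These coefficients do not depend on $z$ or $Y$. The inner sum is empty or is a character sum over a coset of $\Pi\cap U$. So $\kappa(I,J)$ is zero or a signed power of $2$. It is nonzero for $|\Pi|/|\Pi\cap U|$ values of $I$, and for each of them for $2^{k_0}/|\Pi\cap U|$ values of $J$. The support of $\kappa$ thus has density
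\[\frac2{|\Pi\cap U|^2}\geq\frac1{2|\Lambda\cap U|^2}.\]
By \eqref{meet}, this is at least $1/(2L^2)$ outside a proportion $3/L$ of the $\Lambda$, and then \eqref{manypoints} applies. Lemma \ref{compare} gives
\[\cN(F)=\cN(F')\leq7\cdot2^{-k_0}+12/L+4(1-\delta')^L+o(1).\]
We let $|P|$, then $k_0$, and then $L$ tend to infinity, and apply \eqref{BN}.\qed

\section{Legendre symbols of a typical determinant}\label{sec:legendre}

Put $y_\nu=e^{\sqrt\nu}$, and let $\cI_\nu$ be the set of primes in $(y_\nu,y_{\nu+1}]$. By Lemma \ref{background}(ii), each class in $A$ contains $\asymp y_\nu/\nu$ primes of $\cI_\nu$ when $\nu$ is large. In particular $\sum_{p\in\cI_\nu}1/p\ll1/\nu$.

\begin{definition}
Let $\nu_0$ be large, with $y_{\nu_0}>N$. A \emph{box} is a set
\[\{D_0q_1\cdots q_t:\ q_j\in\cI_{\nu_j}\},\qquad\nu_0\leq\nu_1<\dots<\nu_t,\]
where $D_0$ is squarefree and has no prime factor larger than $y_{\nu_0}$.
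\end{definition}

Distinct boxes are disjoint. We define $r$, $s$, $w$ and the datum for every squarefree $D$ as in Section \ref{sec:forms}. The numbers $r$ and $w$ are constant on a box.

\begin{proposition}\label{boxes}
Let $\eta>0$ and $K\geq1$. There are $\nu_0$ and $C$ with the following property. For all large $X$ there are a family of boxes contained in $[1,X]$, and an exceptional set of at most $\eta X$ integers, such that every nonexceptional squarefree $D\leq X$ lies in one of the boxes. In each box of the family:
\begin{enumerate}[label=\upshape\arabic*.\ ]
\item $0.9\log\log X\leq w\leq1.1\log\log X$;
\item the last $K$ intervals lie above $\exp((\log X)^{0.9})$;
\item the nonexceptional $D$ with any given datum make up a proportion at most $C/|\mathcal X_w|$ of the box.
\end{enumerate}
\end{proposition}

\begin{proof}
The integers $D\leq X$ with two prime factors in the same $\cI_\nu$, for some $\nu\geq\nu_0$, number $O(X/\nu_0)$. Every other squarefree $D$ lies in a box.

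The elements of that box are at most $De^{\sigma(D)}$, where $\sigma(D)$ is the sum of $1/\log p$ over the primes $p\mid D$ with $p>y_{\nu_0}$. The mean of $\sigma$ is $O(\nu_0^{-1/2})$. So all but $O(\nu_0^{-1/4}X)$ of the $D\leq X$ satisfy $\sigma(D)\leq\nu_0^{-1/4}$ and $D\leq X\exp(-\nu_0^{-1/4})$. Their boxes lie in $[1,X]$. By Lemma \ref{background}(iii), conditions (1) and (2) fail for only $o(X)$ integers.

Let $\omega_\nu(D)$ be the number of prime factors of $D$ up to $y_\nu$. The mean of $2^{\omega_\nu(D)}$ is at most $\prod_{p\leq y_\nu}(1+1/p)\ll\sqrt\nu$. Discarding $O(\nu_0^{-1/2}X)$ further integers, we keep only the boxes on which
\begin{equation}\label{few}
2^{\omega_\nu(D)}\leq\nu^2\qquad\text{for all }\nu\geq\nu_0.
\end{equation}

Call a squarefree integer $d\leq e^\nu$ prime to $N$ \emph{$\nu$-bad} if
\[\Bigl|\E_{p\in\cI_\nu}\,\chi(p)\leg pd\Bigr|>\nu^{-4}\]
for some character $\chi$ of $A$, where $\chi$ must be nontrivial if $d=1$. By Lemma \ref{background}(ii), for large $\nu$ no $d\leq\nu^{256}$ is $\nu$-bad. By Lemma \ref{background}(i), for $Z\geq\nu^{256}$ the number of $\nu$-bad $d\in(Z,2Z]$ is
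\[\ll Z\nu^5\min(Z,y_\nu)^{-1/32}\ll Z\nu^{-3}.\]
There are $O(\nu)$ dyadic ranges, so the reciprocals of the $\nu$-bad integers have sum $O(\nu^{-2})$. Hence only $O(X/\nu_0)$ integers up to $X$ have a $\nu$-bad divisor for some $\nu\geq\nu_0$. We declare these exceptional, together with those discarded before. If $\nu_0$ is large enough, the total is at most $\eta X$.

To prove (3), choose the primes of a random element of a box in increasing order. Suppose $p_1,\dots,p_{j-1}$ have been chosen and $p_j$ is drawn from $\cI_\nu$. By \eqref{few}, we have $2^{j-1}\leq\nu^2$ and $p_1\cdots p_{j-1}\leq e^\nu$. If this product has a $\nu$-bad divisor, then $D$ is exceptional. Otherwise consider the law of
\[\bigl(p_j\bmod N,\ x_{1j},\dots,x_{j-1,j}\bigr)\in A\times\F_2^{j-1}.\]
Its nontrivial Fourier coefficients are at most $\nu^{-4}$ in absolute value. So each value has probability at most $1+|A|\nu^{-2}$ times the uniform probability. The product of these factors over all $\nu$ converges. The part of the datum fixed by $D_0$ has size bounded in terms of $\nu_0$, and so it costs only a constant factor.
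\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proofs}

Throughout this section we fix an integer $\alpha$ prime to $m$.

\subsection{Sums around a cycle}\

Fix a packet and a compatible $\mathbf a\in A^w$, and let $E$ be as in \eqref{E}. Let $\varepsilon^i$ be $\varepsilon$ with its $i$th entry changed. For $i\neq j$, let $x^{ij}$ be $x$ with the entries $x_{ij}=x_{ji}$ changed. Define $Z_{ii}=0$ and
\[Z_{ij}(x,\varepsilon)=\bigl(E(x^{ij},\varepsilon^i)-E(x^{ij},\varepsilon^j)\bigr)-\bigl(E(x,\varepsilon^i)-E(x,\varepsilon^j)\bigr).\]
Then $Z_{ji}=-Z_{ij}$. The \emph{parity} of $\varepsilon$ is $\sum_i\varepsilon_i\in\F_2$.

\begin{proposition}\label{cycle}
Suppose every element of $A$ occurs at least $\sqrt w$ times in $\mathbf a$. Let $i_1,\dots,i_4$ be distinct indices, and put $Z=Z_{i_1i_2}+Z_{i_2i_3}+Z_{i_3i_4}+Z_{i_4i_1}$. Let $\varepsilon$ run over the vectors of a given parity, and let $x$ run over all symmetric matrices with zero diagonal. Then
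\[\E_x\bigl|\E_\varepsilon\,e_m(\alpha Z(x,\varepsilon))\bigr|^2\longrightarrow0\]
as $w\to\infty$, uniformly in all these choices.
\end{proposition}

\begin{proof}
The number $Z_{ij}$ is obtained from \eqref{E} by multiplying $\Psi(u)$ by
\[\bigl((-1)^{q(u_i+u_j)}-1\bigr)\bigl((-1)^{J_i}-(-1)^{J_j}\bigr)=-2\cdot\mathbf 1_{I_i=I_j}\bigl((-1)^{J_i}-(-1)^{J_j}\bigr).\]
So $Z$ is obtained by multiplying $\Psi$ by a function $\lambda$ of $u_{i_1},\dots,u_{i_4}$. When these four coordinates are $(0,0),(0,1),(1,0),(1,0)$, we have $\lambda=-4$.

Let $\varepsilon$ now run over the vectors of the other parity, which we call $\pi$. Let $j$ run over the $w-4$ indices outside the cycle. For each $j$, the vector $\varepsilon^j$ is uniform of the given parity. By the Cauchy--Schwarz inequality, the quantity to be estimated is at most $\E_{x,\varepsilon}|\E_j\,e_m(\alpha Z(x,\varepsilon^j))|^2$. It thus suffices to show that, for distinct $j_1,j_2$ outside the cycle,
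\begin{equation}\label{vdc}
\E_{x,\varepsilon}\cos_m\bigl(\alpha Z(x,\varepsilon^{j_1})-\alpha Z(x,\varepsilon^{j_2})\bigr)\longrightarrow0.
\end{equation}

\emph{A change of variables.} The difference in \eqref{vdc} multiplies the summand of $Z$ by $(-1)^{J_{j_1}}-(-1)^{J_{j_2}}$. So only the $u$ with $J_{j_1}\neq J_{j_2}$ contribute. Define $\sigma:\W\to\W$ by $\sigma(I,J)=(I+J,J)$. This map preserves $[\ ,\ ]$. Each contributing $u$ can be written uniquely as
\[u_i=t+\sigma^\iota v_i\quad(1\leq i\leq w),\qquad t\in\W,\quad\iota\in\{0,1\},\quad v_{j_1}=0,\quad v_{j_2}=(0,1).\]
Write $I(\cdot)$ and $J(\cdot)$ for the two coordinates on $\W$, and put $d_i=\sum_jx_{ij}$. The exponent in \eqref{E} becomes
\[\pi J(t)+\varepsilon_{j_2}+\sum_{i\neq j_1}d_i\,q(\sigma^\iota v_i)+\sideset{}{'}\sum_i\bigl(x_{ij_2}I(v_i)+\varepsilon_iJ(v_i)\bigr)+\sideset{}{'}\sum_{i<j}x_{ij}[v_i,v_j],\]
where the primed sums omit the indices $j_1$ and $j_2$.

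The variables $d_i$, $\varepsilon_i$ and $x_{ij}$ ($i<j$) with indices different from $j_1$ are independent and uniform. Condition on the $d_i$. The average in \eqref{vdc} is then the bias $\mathcal B(F)$ of the function on $\W^{w-2}$ given by
\begin{equation}\label{F}
F(v)=2\alpha\sum_{t,\iota}(-1)^{(\pi+1)J(t)+\sum_id_iq(\sigma^\iota v_i)}\,(\lambda\Psi)\bigl((t+\sigma^\iota v_i)_i\bigr).
\end{equation}

\emph{The special part.} Choose a prime $\ell\mid m$. Choose $a_*\in A$ which is $1$ modulo $8$ and a primitive root modulo $\ell$. Put $\tau=a_*^{2b}\bmod\ell$. We have $\tau\neq1$, since $0<2b<\ell-1$.

Call an index \emph{free} if it is none of $i_1,\dots,i_4,j_1,j_2$. Let $P$ be the set of free $i$ with $a_i=a_*$ and $d_i=0$. With probability $1-o(1)$ we have $|P|\geq\sqrt w/3$, and there is a free $i_0$ with $a_{i_0}=1$ and $d_{i_0}=1$. We assume both.

The factors $\rho$ and $\lambda$ do not involve the coordinates in $P$. So $F$ has the shape required in Theorem \ref{random}, and the term indexed by $(f,t,\iota)$ has $c(v)=f(a_*,t+\sigma^\iota v)$.

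Suppose this $c$ is special. Then $a_*^{2e_u}$ has the same value modulo $\ell$ for the three $u\neq t$. Since $0\leq2e_u<\ell-1$, these three exponents are equal. At most two exponents are nonzero, so all three vanish. It follows that $e_t=b$, so $f$ is leading and $t=0$. Conversely, such terms are special. Therefore $F^*=F_0+F_1$, where
\[F_\iota(v)=2\alpha\,(-1)^{\sum_id_iq(\sigma^\iota v_i)}\,(\lambda\Psi^*)\bigl((\sigma^\iota v_i)_i\bigr).\]

For large $w$ we can choose free indices $i(p)$ as in Proposition \ref{amb}(2). Together with the value $\lambda=-4$, this shows that $F_0\not\equiv0\pmod\ell$ on at least a proportion $4^{-4-\omega(r)}$ of the $v$.

The function $\lambda\Psi^*$ does not involve the coordinate $i_0$. We have $q(0,1)=1$ and $q(\sigma(0,1))=0$. So changing $v_{i_0}$ from $0$ to $(0,1)$ negates $F_0$ and preserves $F_1$. If $F_0\not\equiv0$, then $F^*\not\equiv0$ at one of these two points at least. The hypothesis of Theorem \ref{random} thus holds with $\delta=4^{-5-\omega(N)}$, and \eqref{vdc} follows.
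\end{proof}

\subsection{Removing the proper class number}\

\begin{proposition}\label{weyl}
Fix $\alpha'\in\Q$, and put
\[\psi(G)=e_m(\alpha\hamb(G))\,e^{2\pi i\alpha'h^+(G)},\qquad\beta(D)=\E_{G\in\Gen(D)}\,\psi(G).\]
Then $\sum_{D\in\cD,\,D\leq X}|\beta(D)|^2=o(X)$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and $K\geq4$, and take the boxes of Proposition \ref{boxes}. Divide each box into \emph{cells} by prescribing $\mathbf a$. In a cell the primes still vary independently. A cell is contained in $\cD$ or disjoint from it, and we keep the cells of the first kind. On such a cell the right side of \eqref{oddity} is constant.

Let $\epsilon=((\epsilon_p)_{p\mid r},\varepsilon)$ run over the sign vectors that \emph{violate} \eqref{oddity}. Let $i$ and $j$ run over the last $K$ indices. Changing the sign at $p_i$ gives a genus $G_i$, which is uniform in $\Gen(D)$. Put $v_i=\psi(G_i)$. Then
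\begin{equation}\label{clique}
|\beta(D)|^2\leq\E_\epsilon\Bigl|K^{-1}\sum_iv_i\Bigr|^2=K^{-2}\,\E_\epsilon\sum_{i,j}v_i\bar v_j .
\end{equation}
Let $(\mathbf a,x)$ be the datum of $D$, and put $\theta_{ij}=e_m(\alpha Z_{ij}(x,\varepsilon))$. The matrix $\theta$ is Hermitian. We claim that, uniformly in the cell and in $\epsilon$,
\begin{equation}\label{flip}
\E_{D\in\text{cell}}\ v_i\bar v_j(\theta_{ij}-1)=o(1).
\end{equation}

We may assume that $i<j$. Fix all the primes other than $p_i$ and $p_j$, and let $s'=s/p_ip_j$. The genera $G_i$ and $G_j$ have the same packet, and their signs differ exactly at $p_i$ and $p_j$. Apply Corollary \ref{proper} to $h^+(G_i)-h^+(G_j)$. The factorizations with $p_ip_j\mid s_+$ or $p_ip_j\mid s_-$ cancel, since $\epsilon(s_+)$ and $\epsilon(s_-)$ are then the same for the two genera. Each remaining term is a constant times a value $M_T^\pm(p_id,\pm1)$ times a value $M_T^\mp(p_jd',\pm1)$, with $dd'=s'$. All these numbers have a common denominator. So there is an integer $Q$, depending only on $n$, $m$ and $\alpha'$, such that their classes in $\Q/Q\Z$ determine $\alpha'(h^+(G_i)-h^+(G_j))$ modulo $1$.

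For $p=p_i$ or $p=p_j$, let the \emph{color} of $p$ consist of the following:
\begin{itemize}
\item the classes in $\Q/Q\Z$ of $M_T^+(pd,\pm1)$ and $M_T^-(pd,\pm1)$, for all $T$ and all $d\mid s'$;
\item the symbols $(p/p')$ for the primes $p'\mid s'$.
\end{itemize}
The color of either prime does not depend on the other prime. By Proposition \ref{boxes}(1), and since $1.1\log2<0.8$, the number of colors is at most
\[\exp(O(2^w))\leq\exp\bigl(O((\log X)^{0.8})\bigr).\]
The two colors determine $e^{2\pi i\alpha'(h^+(G_i)-h^+(G_j))}$. They also determine every entry of $x$ except $x_{ij}=x_{ji}$.

Write $\Phi(x)=e_m(\alpha E(x,\varepsilon^i)-\alpha E(x,\varepsilon^j))$. By Proposition \ref{amb}(1) and the definition of $Z_{ij}$,
\[v_i\bar v_j(\theta_{ij}-1)=e^{2\pi i\alpha'(h^+(G_i)-h^+(G_j))}\bigl(\Phi(x^{ij})-\Phi(x)\bigr).\]
The last factor changes sign when $x_{ij}$ is changed. So the whole expression is $(p_j/p_i)$ times a function of the two colors, of absolute value at most $2$. We apply Lemma \ref{background}(i) to each pair of colors. Each of the two primes ranges over a set of density $\gg(\log X)^{-2}$ in a dyadic interval. By Proposition \ref{boxes}(2), the average in \eqref{flip} is
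\[\ll(\log X)^4\exp\Bigl(O\bigl((\log X)^{0.8}\bigr)-\tfrac1{32}(\log X)^{0.9}\Bigr)=o(1).\]
This proves \eqref{flip}.

Combining \eqref{clique} and \eqref{flip}, and summing over the cells, we obtain
\[\sum_{D\text{ in a cell}}|\beta(D)|^2\leq o(X)+\sum_{D\text{ in a cell}}\E_\epsilon\Bigl|K^{-2}\sum_{i,j}v_i\bar v_j\theta_{ij}\Bigr|.\]
Each term on the right is at most $1$. So the exceptional $D$, whether in a cell or not, contribute at most $\eta X$ in all.

For the other $D$ we use \eqref{toy}. Quadruples with a repeated index contribute at most $6/K$ to $K^{-4}\tr\theta^4$. A quadruple of distinct indices contributes $K^{-4}e_m(\alpha Z)$, with $Z$ as in Proposition \ref{cycle}. By H\"older's inequality, the term belonging to $D$ is at most
\[\bigl(6/K+\Upsilon(D)\bigr)^{1/4}.\]
Here $\Upsilon(D)$ is the average of $|\E_\varepsilon\,e_m(\alpha Z(x,\varepsilon))|$ over the quadruples of distinct indices and over the signs at $r$. For given signs at $r$, the vector $\varepsilon$ runs over one parity class.

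The number $\Upsilon(D)$ depends only on $r$ and the datum of $D$. The same formula defines it on all $(\mathbf a,x)\in\mathcal X_w$ with $(-1)^{n/2}r\prod_ia_i\equiv1\pmod4$, and we extend it by zero. All but a proportion $o(1)$ of the $\mathbf a\in A^w$ satisfy the hypothesis of Proposition \ref{cycle}. So the mean of $\Upsilon$ over $\mathcal X_w$ is $o(1)$. By Proposition \ref{boxes}(3), the sum of $\Upsilon(D)$ over the nonexceptional $D$ is $o(X)$. Hence
\[\limsup_{X\to\infty}\frac1X\sum_{D\in\cD,\ D\leq X}|\beta(D)|^2\leq\eta+(6/K)^{1/4}.\]
Since $\eta$ and $K$ were arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\

By Fourier inversion on $(\Z/m\Z)^2$, the average in the theorem is a fixed linear combination of the averages
\[\E_{G\in\Gen(D)}\,e_m\bigl(\alpha_1\hamb(G)+\alpha_2h^+(G)\bigr),\qquad\alpha_1\not\equiv0\pmod m.\]
Write $\alpha_1/m=\alpha/m_1$ in lowest terms. Then $m_1>1$, and $m_1$ satisfies the same hypothesis as $m$. So Proposition \ref{weyl} applies, with $m_1$ in place of $m$ and with $\alpha'=\alpha_2/m$. Since $\cD$ has positive density, each of these finitely many averages tends to zero in mean square over $\cD$. Hence they all tend to zero along one subset of relative density one.\qed

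\subsection{Proof of Theorem \ref{thmA}}\

Since $m$ is odd, \eqref{hsplit} shows that $h(G)\equiv a$ if and only if $\hamb(G)\equiv2a-h^+(G)\pmod m$. Apply Theorem \ref{thmB} to the pairs $(2a-a',a')$, and sum over $a'$ modulo $m$.\qed

\medskip
Statement (i) of the introduction is the case $m=\ell$. For (ii), we take $m=\ell^k$ for all $k$, and integrate the continuous function $|\cdot|_\ell^\beta$ against Haar measure on $\Z_\ell$.

\appendix

\section{Background results}

\begin{lemma}\label{background}\
\begin{enumerate}[label=\upshape\roman*.\ ]
\item \textup{(Heath-Brown \cite[Lemma 4]{HB}).} If $Z_1,Z_2\geq1$ and $|\alpha_d|,|\beta_{d'}|\leq1$, then
\[\sum_{Z_1<d\leq2Z_1}\ \sum_{Z_2<d'\leq2Z_2}\alpha_d\beta_{d'}\leg{d'}d\ll Z_1Z_2\min(Z_1,Z_2)^{-1/32},\]
where $d$ and $d'$ run over odd squarefree integers.
\item \textup{(Siegel--Walfisz; see \cite{Ten}).} For every $B>0$ and every Dirichlet character $\chi$ of modulus at most $(\log y)^B$,
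\[\sum_{p\leq y}\chi(p)=\mathbf 1_{\chi\text{ principal}}\operatorname{Li}(y)+O_B\bigl(y(\log y)^{-B}\bigr).\]
\item \textup{(Tur\'an--Kubilius; see \cite{Ten}).} Let $\mathcal P$ be a set of primes up to $X$, and let $\mu=\sum_{p\in\mathcal P}1/p$. Then
\[\sum_{D\leq X}\bigl(\#\{p\in\mathcal P:p\mid D\}-\mu\bigr)^2\ll X(1+\mu).\]
\end{enumerate}
\end{lemma}

\end{document}
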